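\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{cor}[theorem]{{\sc Corollary}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}
\newtheorem{assumption}[theorem]{{\sc Assumption}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{{\sc Example}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dn}{\mathfrak{d}}
\newcommand{\hb}{\hat\beta}
\newcommand{\hS}{\hat S}
\newcommand{\OU}{\mathcal{P}}
\newcommand{\av}{\overline{\mathcal{P}}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
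\newcommand{\hs}[1]{\lVert #1\rVert_{\mathrm{HS}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Po}{Po}

\begin{document}
\title[A CLT for the size of the Lasso model]{Total variation bounds in the CLT for the number of variables selected by the Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a central limit theorem, with error bounds in total variation, for the number of nonzero coordinates of the Lasso in the Gaussian linear model with a deterministic, correlated design. It requires bounded sparse eigenvalues and sufficiently many variables whose selection is uncertain, and it holds for all noise levels outside a set of vanishing relative measure. Exceptional noise levels do occur, even for almost orthogonal designs, but there are none under an additional $\ell_\infty$ condition. These results rest on an abstract bound for the dimension of the face onto which a Gaussian vector is projected, valid for every convex polyhedron and every mean.
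\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Let $X$ be a real $n\times p$ matrix, let $\beta\in\R^p$, $\sigma>0$, and let $g$ be a standard normal vector in $\R^n$. Given the observation $y=X\beta+\sigma g$ and a penalty $\lambda>0$, the estimator
\begin{equation}\label{lasso}
\hb(y):=\operatorname*{arg\,min}_{b\in\R^p}\Bigl(\frac12\abs{y-Xb}^2+\lambda\sum_{j=1}^p\abs{b_j}\Bigr)
\end{equation}
is called the \textit{Lasso} \cite{Tib96}, and $\hS(y):=\{j:\hb_j(y)\neq0\}$ is the set of selected variables. This article is concerned with the distribution of the \textit{model size} $\abs{\hS}$. This statistic is the standard unbiased estimate of the degrees of freedom of the Lasso \cite{ZHT07,TT12,DKFPC13}. As such it enters Mallows' $C_p$, Stein's unbiased risk estimate and the correction factor of the debiased Lasso \cite{BZ21,CMW23}. For $\beta=0$ it is the number of false discoveries.

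If the columns of $X$ are orthogonal, then $\abs{\hS}$ is a sum of independent indicators and classical theory applies. For correlated columns, the available results concern its order of magnitude and its concentration. Zhang and Huang \cite{ZH08} bound $\abs{\hS}$ with high probability under a sparse eigenvalue condition. For Gaussian random designs with $n$ proportional to $p$, it is shown in \cite{MM21,CMW23} that $\abs{\hS}/p$ concentrates around a deterministic value. The work closest to ours is that of Bellec and Zhang \cite{BZ21}, who use a second order Stein formula to prove that, for essentially every design, the variance of $\abs{\hS}$ is at most of order $s\log(ep/s)$, where $s=E\abs{\hS}$. These results leave open what the limiting distribution is, and we know of no central limit theorem for $\abs{\hS}$ with a general deterministic design.

The question is a special case of a geometric one. The residual of the Lasso is the metric projection of $y$ onto a convex polyhedron, and $\abs{\hS}$ is the codimension of the face in which this projection lies \cite{TT12}; see \cite{MW00} for the analogous fact in shape-restricted regression. If the polyhedron is a cone and the mean of $y$ is its apex, then the law of the face dimension is given by the conic intrinsic volumes, for which Goldstein, Nourdin and Peccati \cite{GNP17} proved a central limit theorem. Their argument uses that the squared length of the projection is a random sum of chi-squared variables \cite{MT14}. This is a consequence of homogeneity and is not available for the Lasso.

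Our purpose is to answer the question for designs with bounded sparse eigenvalues, provided that the number of variables whose selection is uncertain is not much smaller than the model itself. The answer has two parts. The model size is asymptotically normal, even in total variation, for all noise levels $\sigma$ outside a set of vanishing relative measure. On the other hand, there are designs with condition number arbitrarily close to $1$ for which, at a particular noise level, the limit is not normal. We also give a condition on $X$ which rules out exceptional noise levels, and a lower bound on the variance which matches the upper bound of \cite{BZ21} in our applications, up to constant or logarithmic factors.

Since $\abs{\hS}$ is a piecewise constant function of $g$, second order Poincar\'e inequalities \cite{Cha09,NP12} do not apply to it. Instead, we show that Piola's identity from the calculus of variations turns Gaussian integration by parts into an exact summation by parts for the face dimension. This provides a discrete Stein kernel. The kernel is concentrated as soon as the fitted vector, as a function of the noise level, is well approximated by a chord. For the Lasso we verify this at most noise levels by means of a deterministic and dimension-free regularity estimate for the solution path.

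Section \ref{results} contains the statements, two fully explicit applications and the counterexample. In Section \ref{stein} we collect the tools from Stein's method and derive the summation by parts formula. The theorems are proved in Section \ref{proof}, up to two lemmas on the Lasso, which are established in Section \ref{aux}.

\section{Main results}\label{results}
Throughout, $Z$ is a standard normal random variable, and $C,c$ are positive constants, which are absolute unless stated otherwise. We write $\abs{\cdot}$ for the Euclidean norm and for cardinality, $\hs{\cdot}$ for the Hilbert--Schmidt norm, and $\norm{\cdot}_2$ for the $L^2(P)$ norm of a random variable, vector or matrix. For an integer-valued random variable $D$ with finite variance we let
\[
\dn(D):=\sup_{B\subseteq\Z}\bigl\lvert P(D\in B)-P(D'\in B)\bigr\rvert\,,
\]
where $D'$ is the integer nearest to $E[D]+\sqrt{\Var(D)}\,Z$. Thus, $\dn(D)$ is the total variation distance to the \textit{discretized normal distribution}. If $\dn(D)\to0$ and $\Var(D)\to\infty$, then the standardized version of $D$ converges in distribution to $Z$.

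Let $K\subseteq\R^n$ be a nonempty convex polyhedron with metric projection $\Pi_K$, and put $\eta(y):=y-\Pi_K(y)$. The map $\eta$ is $1$-Lipschitz and piecewise affine, and it is the gradient of $\frac12\dist(\cdot,K)^2$. For almost every $y$, its Jacobian $H(y)$ is an orthogonal projection, whose rank is the codimension of the face of $K$ containing $\Pi_K(y)$ in its relative interior (see \cite{TT12}). For fixed $\mu\in\R^n$ and for $t>0$ we define
\[
\eta_t:=\eta(\mu+tg)\,,\quad H_t:=H(\mu+tg)\,,\quad D_t:=\tr H_t\quad\text{and}\quad\tau_t^2:=\Var(D_t)\,.
\]
Note that the same vector $g$ is used for all $t$. Our abstract bound is the following.

\begin{theorem}\label{abstractthm}
Let $K$ and $\mu$ be arbitrary, let $\sigma>0$ and $0<a<b$, and put
\[
R^2:=E\abs{H_\sigma g}^2+E[D_\sigma+D_a+D_b]\,,\qquad
\omega:=\Bigl\lVert H_\sigma g-\frac{\eta_b-\eta_a}{b-a}\Bigr\rVert_2\,.
\]
Then
\[
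\tau_\sigma^2\,\dn(D_\sigma)\leq CR\Bigl(\frac{b}{b-a}+\omega\Bigr)\,.
\]
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item The vector $H_\sigma g$ is the velocity of the path $t\mapsto\eta_t$ at $t=\sigma$. If $\tau_\sigma$ is of order $R$, then the theorem yields asymptotic normality whenever this velocity is within $o(R)$ of its average over an interval whose relative length is much larger than $1/R$.
\item Since $\dn(n-D_\sigma)=\dn(D_\sigma)$, the theorem also applies to the degrees of freedom of any least squares estimator under linear inequality constraints.
\end{enumerate}
\end{remark}

We now specialize to the Lasso. Let $x_1,\dots,x_p$ be the columns of $X$ and $G:=X^TX$. For $U\subseteq\{1,\dots,p\}$ let $X_U$ consist of the columns indexed by $U$, let $G_U:=X_U^TX_U$, and let $Q_U$ be the orthogonal projection onto the range of $X_U$. A vector $\hb$ solves \eqref{lasso} if and only if
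\begin{equation}\label{kkt}
X^T(y-X\hb)=\lambda s\,,\quad\text{where }s\in[-1,1]^p\text{ and }s_j=\sgn\hb_j\text{ whenever }\hb_j\neq0\,.
\end{equation}
Moreover, $X\hb(y)=\eta(y)$ for $K=\{u:\max_j\abs{\langle x_j,u\rangle}\leq\lambda\}$, see \cite{TT12}. We always suppose that the solution is unique for every $y$, which is the case if the columns are in general position \cite{Tib13}. Then $\hb$ is continuous, the columns indexed by $S=\hS(y)$ are linearly independent, and $\hb_S=G_S^{-1}(X_S^Ty-\lambda s_S)$. By \eqref{kkt}, the set of all $y$ for which $\hb(y)$ has a given sign vector is convex. Hence $H(y)=Q_{\hS(y)}$ for almost every $y$ and, for all $y,x\in\R^n$,
\begin{equation}\label{velocity}
\frac{d}{dt}X\hb(y+tx)=Q_{\hS(y+tx)}\,x\quad\text{for all but finitely many }t\,.
\end{equation}
With $\mu=X\beta$ and $\hS_t:=\hS(X\beta+tg)$ we therefore have $D_t=\abs{\hS_t}$ almost surely.

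\begin{assumption}\label{ass}
Let $1\leq m\leq p$ be an integer, let $\kappa\geq1$, and let $I=[\sigma_0,(1+\Delta)\sigma_0]$ with $\sigma_0>0$ and $0<\Delta\leq1$. We assume that
\begin{enumerate}[(i)]
\item the solution of \eqref{lasso} is unique for every $y$,
\item the eigenvalues of $G_U$ lie in $[\kappa^{-1},1]$ whenever $\abs{U}\leq3m$,
\item $P(\abs{\hS_\sigma}>m)\leq(n+p)^{-3}$ for each $\sigma\in I$.
\end{enumerate}
Furthermore, we write
\[
M:=m\log\frac{ep}{m}\,,\qquad\pi_j:=\pi_j(\sigma):=P(j\in\hS_\sigma)\qquad\text{and}\qquad v_\sigma:=\sum_{j=1}^p\pi_j(1-\pi_j)\,.
\]
\end{assumption}

Condition (ii) is the sparse Riesz condition of \cite{ZH08}. The upper bound $1$ is merely a normalization, as $\hS(y)$ does not change when $X$ and $\lambda$ are multiplied by the same positive number. Condition (iii) is void for $m=p$. The quantity $v_\sigma$ counts the variables whose selection is uncertain.

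\begin{theorem}\label{varthm}
Under Assumption \ref{ass}, for every $\sigma\in I$,
\[
\frac{c\,v_\sigma^2}{\kappa^2M}-1\leq\tau_\sigma^2\leq CM\,.
\]
\end{theorem}

The upper bound is due to \cite{BZ21} and is included for comparison. The next theorem is our main result.

\begin{theorem}\label{main}
Let Assumption \ref{ass} be satisfied.
\begin{enumerate}[{\normalfont (a)}]
\item We have
\[
\frac1{\abs{I}}\int_I\tau_\sigma^2\,\dn\bigl(\abs{\hS_\sigma}\bigr)\,d\sigma\leq\frac{C\sqrt\kappa}{\Delta}\,M^{1-\frac1{30\kappa}}\,.
\]
\item Let $A$ be the largest $\ell_\infty\to\ell_\infty$ operator norm of the matrices $G_U^{-1}$, $\abs{U}\leq2m$. Then, for every $\sigma\in I$,
\[
\tau_\sigma^2\,\dn\bigl(\abs{\hS_\sigma}\bigr)\leq\frac{C}{\Delta}\bigl(\kappa A^2\log(n+p)\bigr)^{3/8}M^{7/8}\,.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item Consider a sequence of models with $\kappa$ fixed, $M\to\infty$, $\Delta\geq M^{-o(1)}$ and $\inf_{\sigma\in I}v_\sigma\geq M^{1-1/(70\kappa)}$. By Theorem \ref{varthm}, Theorem \ref{main} (a) and Markov's inequality, $\tau_\sigma\to\infty$ and $\dn(\abs{\hS_\sigma})\to0$, uniformly outside a subset of $I$ of measure $o(\abs{I})$. No irrepresentability or minimal signal strength condition is needed.
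\item The parameter $A$ was used in \cite{JM18} in the analysis of the debiased Lasso. If, in the situation of (a), $A\log(n+p)\leq M^{o(1)}$, then the conclusion holds uniformly on all of $I$.
\item The rates are not of optimal order. For orthogonal designs, for instance, $\dn(\abs{\hS_\sigma})\leq C/\tau_\sigma$. Also, our bounds give no information if $\tau_\sigma^2$ is very small compared to $M$.
\end{enumerate}
\end{remark}

In order to estimate $v_\sigma$ we use the following lemma, whose proof is given in Section \ref{aux}. Here and in the corollaries, $\hb=\hb(X\beta+\sigma g)$.

\begin{lemma}\label{coord}
Suppose that {\normalfont(i)} holds and that $\kappa^{-1/2}\leq\abs{x_j}\leq1$. Let $\eps>0$ and $L\geq1$.
\begin{enumerate}[{\normalfont (a)}]
\item $P(0<\abs{\hb_j}\leq\eps\sigma)\leq C\eps\,\psi(\pi_j)$, where $\psi(x):=x\sqrt{\log(e/x)}$.
\item If $\lambda\geq\sigma/L$ and $P(\abs{\hb_j}\leq L\sigma)\geq1/2$, then $1-\pi_j\geq c(\kappa,L)>0$.
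\item If $\lambda\leq L\sigma$ and all eigenvalues of $G$ are at least $\kappa^{-1}$, then $\pi_j\geq c(\kappa,L)>0$.
\end{enumerate}
\end{lemma}

Our first application covers all well-conditioned designs. After rescaling, these include typical realizations of matrices with i.i.d.\ centered subgaussian entries, if $p/n$ stays below a constant smaller than $1$.

\begin{cor}\label{lowdim}
Suppose that the eigenvalues of $G$ lie in $[\kappa^{-1},1]$, that $L^{-1}\leq\lambda\leq L$, and that $\abs{\beta_j}\leq L$ for at least $p/L$ indices $j$. Then, with constants depending only on $\kappa$ and $L$, we have $cp-1\leq\tau_\sigma^2\leq Cp$ for all $\sigma\in[1,2]$ and
\[
\int_1^2\dn\bigl(\abs{\hS_\sigma}\bigr)\,d\sigma\leq Cp^{-\frac{1}{30\kappa}}\,.
\]
\end{cor}

\begin{proof}
Assumption \ref{ass} holds with $m=M=p$ and $I=[1,2]$. By \eqref{kkt}, $\hb-\beta=G^{-1}(\sigma X^Tg-\lambda s)$, so that $E\abs{\hb-\beta}^2\leq Cp$. Hence $E[\hb_j^2]\leq C$ for at least $p/(2L)$ indices $j$. For these, Lemma \ref{coord} (b) and (c) give $\pi_j(1-\pi_j)\geq c$. Thus $v_\sigma\geq cp$, and Theorems \ref{varthm} and \ref{main} (a) apply. For bounded $p$, the second claim follows from $\dn\leq1$.
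\end{proof}

In the second application $p$ may be much larger than $n$. The number $N$ below is the expected number of columns whose inner product with the noise exceeds $\lambda$ in absolute value.

\begin{cor}\label{highdim}
There is an absolute constant $C_0$ with the following property. Fix $\kappa\geq1$ and $\eps>0$. Let $n\leq p$, let all columns of $X$ have the same norm $\chi$, and suppose that
\[
u_0:=\frac{\lambda}{\chi\sigma_0}\geq2\qquad\text{and}\qquad N:=p\,P(\abs{Z}>u_0)\geq p^\eps\,.
\]
Suppose further that $\beta$ has at most $N/\log^4p$ nonzero entries and that {\normalfont(i)} and {\normalfont(ii)} hold with $m=\lceil C_0\kappa^2N\rceil\leq p$. If $p\geq p_0(\kappa,\eps)$ and $\Delta=1/\log p$, then, with constants depending only on $\kappa$,
\[
\inf_{\sigma\in I}\tau_\sigma^2\geq\frac{cN}{\log^5p}\qquad\text{and}\qquad\frac1{\abs{I}}\int_I\dn\bigl(\abs{\hS_\sigma}\bigr)\,d\sigma\leq CN^{-\frac1{30\kappa}}\log^7p\,.
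\]
\end{cor}

For $\beta=0$ the law of $\hS_\sigma$ depends on $(\lambda,\sigma)$ only through $\lambda/\sigma$. In this case, the corollary says that the number of false discoveries is asymptotically normal for most values of the penalty.

\begin{proof}[Proof of Corollary \ref{highdim}]
Since $M\leq C\kappa^2N\log p$, it suffices, by Theorems \ref{varthm} and \ref{main} (a), to verify (iii) and to show that $v_\sigma\geq c(\kappa)N/\log^2p$. Fix $\sigma\in I$, let $S_0$ be the support of $\beta$, and put
\[
u:=\frac{\lambda}{\chi\sigma}\,,\qquad\gamma:=\frac{\chi\sigma}{u}\qquad\text{and}\qquad z:=\sigma X^Tg\,.
\]
We have $1\leq u\leq u_0\leq\sqrt{2\log p}$ and $u_0-u\leq2/u_0$. In particular,
\begin{equation}\label{sizes}
\lambda\leq2\gamma\log p\,,\qquad\lambda^2\leq2\sigma^2\log p\,,\qquad\gamma^2\geq\frac{\sigma^2}{2\kappa\log p}\,,
\end{equation}
and the usual estimates for Mills' ratio give
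\begin{equation}\label{mills}
c\gamma^2N\leq\sum_{j=1}^pE\bigl[(\abs{z_j}-x)_+^2\bigr]\leq C\gamma^2N\qquad\text{for }x\in\{\lambda-\gamma,\lambda\}\,.
\end{equation}
By (ii), the random variable
\[
\Xi:=\max_{\abs{U}\leq3m}\Bigl(\sum_{j\in U}(\abs{z_j}-\lambda+\gamma)_+^2\Bigr)^{1/2}
\]
is a $\sigma$-Lipschitz function of $g$. By \eqref{sizes}, \eqref{mills} and Gaussian concentration, there is an absolute constant $C_1\geq1$ such that, for large $p$, the event $\cG:=\{\Xi\leq C_1\gamma\sqrt N\}$ has probability at least $1-(2p)^{-3}$. We choose $C_0:=9C_1^2$.

Among all sets $U\supseteq S_0$ with $\abs{U}\leq3m$ and all vectors $b$ supported in $U$, pick a pair which minimizes the objective in \eqref{lasso}. Let $S$ be the support of $b$ and $e:=b-\beta$. Condition \eqref{kkt} holds in the coordinates $j\in U$, where it reads $z_j-(Ge)_j=\lambda s_j$. Therefore
\[
\kappa^{-1}\abs{e}^2\leq\abs{Xe}^2=\sum_{j\in U}e_j(z_j-\lambda s_j)\leq\abs{e}\bigl(\Xi+2\lambda\abs{S_0}^{1/2}\bigr)\,,
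\]
which yields $\abs{e}\leq2\kappa C_1\gamma\sqrt N$ on $\cG$. For $j\in S$ we have $\lambda\leq\abs{z_j}+\abs{(Ge)_j}$, and so $\gamma\abs{S}^{1/2}\leq\Xi+\abs{e}$. Hence $\abs{S}\leq m$ on $\cG$. But then $S\cup S_0\cup\{j\}$ is an admissible set for every $j$, so that $b$ satisfies \eqref{kkt} in all coordinates and $b=\hb$. This proves (iii).

From now on, constants may depend on $\kappa$. The same argument shows that $\hb^0:=\hb(\sigma g)$ has at most $m$ nonzero entries on $\cG$. Let $s$ and $s^0$ belong to $\hb$ and $\hb^0$ as in \eqref{kkt}, and let $d:=\hb-\beta-\hb^0$. Then $Gd=-\lambda(s-s^0)$ and $d_j(s_j-s_j^0)\geq0$ for $j\notin S_0$. Thus, on $\cG$, we have $\kappa^{-1}\abs{d}^2\leq2\lambda\abs{S_0}^{1/2}\abs{d}$ and
\begin{equation}\label{dsmall}
\abs{d}^2\leq C\sigma^2N/\log^3p\,.
\end{equation}
On the symmetric set $\cG$, each $\hb^0_j$ is an odd and $\sigma\sqrt\kappa$-Lipschitz function of $g$, because $\eta$ is $1$-Lipschitz. Extending it to such a function on $\R^n$, we obtain
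\begin{equation}\label{nulltail}
P\bigl(\cG\cap\{\abs{\hb_j^0}>x\sigma\sqrt\kappa\}\bigr)\leq2e^{-x^2/2}\,,\qquad x>0\,.
\end{equation}
Let $B$ consist of $S_0$ and of all $j$ with $P(\cG\cap\{\abs{d_j}>\sigma\})>1/8$. By \eqref{dsmall}, $\abs{B}\leq CN/\log^3p$. By \eqref{nulltail} and Lemma \ref{coord} (b), $1-\pi_j\geq c$ for $j\notin B$. Consequently,
\begin{equation}\label{vlower}
v_\sigma\geq c\bigl(E\abs{\hS_\sigma}-CN/\log^3p\bigr)\,.
\end{equation}
Finally, on $\cG$ at most $m$ indices satisfy $\abs{z_j}>\lambda$, and $(\abs{z_j}-\lambda)_+\leq\abs{(G\hb^0)_j}$ by \eqref{kkt}. Also, $\hb_j^0=-d_j$ outside $\hS_\sigma\cup S_0$. In view of (ii) and \eqref{nulltail}, with probability at least $1-3p^{-3}$ both \eqref{dsmall} and
\[
\sum_{j=1}^p(\abs{z_j}-\lambda)_+^2\leq\abs{\hb^0}^2\leq8\kappa\sigma^2\log p\,\bigl(\abs{\hS_\sigma}+\abs{S_0}\bigr)+\abs{d}^2
\]
hold. By the Cauchy--Schwarz inequality, the complementary event contributes at most $3\sigma^2$ to the mean of the left hand side. Now \eqref{sizes} and \eqref{mills} give $E\abs{\hS_\sigma}\geq cN/\log^2p$, and \eqref{vlower} completes the proof.
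\end{proof}

We close this section by showing that the integral in Corollary \ref{lowdim}, and hence in Theorem \ref{main} (a), cannot be replaced by a supremum.

\begin{example}\label{counter}
Fix $0<\gamma<1$ and let $\lambda=\sigma=1$. Consider $p+1$ variables, indexed by $0,\dots,p$, whose Gram matrix has unit diagonal, $G_{0j}=G_{j0}=\gamma/\sqrt p$ for $j\geq1$, and no other nonzero entries. Its eigenvalues lie in $[1-\gamma,1+\gamma]$. Let $\st(x):=\sgn(x)(\abs{x}-1)_+$ and $z:=X^Ty$, which is normal with mean $G\beta$ and covariance $G$. We choose $\beta$ such that
\[
E[z_j]=1\quad(j\geq1)\qquad\text{and}\qquad E[z_0]=1+\gamma\sqrt p\,E[\st(z_1)]\,.
\]
Then $\beta_1,\dots,\beta_p$ are bounded uniformly in $p$ and, after rescaling $X$ and $\lambda$, the hypotheses of Corollary \ref{lowdim} hold. The variables $z_1,\dots,z_p$ are i.i.d., and
\[
z_0-E[z_0]=\frac{\gamma}{\sqrt p}\sum_{j=1}^p(z_j-1)+\sqrt{1-\gamma^2}\,Z
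\]
with $Z$ independent of them. Put $\alpha:=P(\abs{z_1}>1)$,
\[
V_p:=\frac1{\sqrt p}\sum_{j=1}^p\bigl(1_{\{\abs{z_j}>1\}}-\alpha\bigr)\quad\text{and}\quad W_p:=z_0-1-\frac\gamma{\sqrt p}\sum_{j=1}^p\st(z_j)\,.
\]
The pair $(V_p,W_p)$ converges in distribution to a centered normal pair $(V,W)$ with $\Var(W)>0$. Writing $b:=\hb_0$, condition \eqref{kkt} becomes
\[
\hb_j=\st\bigl(z_j-\gamma b/\sqrt p\bigr)\quad(j\geq1)\,,\qquad b=\st\bigl(1+W_p+\gamma^2\alpha_pb\bigr)\,,
\]
where $\alpha_p\in[0,1]$ is defined by $\sum_{j\geq1}(\st(z_j)-\hb_j)=\alpha_p\gamma b\sqrt p$, and $\alpha_p:=\alpha$ if $b=0$. It follows that $b=\st(1+W_p)/(1-\gamma^2\alpha_p)$. In particular, $b$ is bounded in probability, which implies that $\alpha_p\to\alpha$ in probability. Let $\varphi$ be the density of $Z$. The derivative of $x\mapsto P(\abs{z_1-x}>1)$ at $0$ is $\varphi(2)-\varphi(0)$, so that the asymptotic equicontinuity of the empirical process yields
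\[
\frac{\abs{\hS_1}-\alpha p}{\sqrt p}\ \xrightarrow{\ d\ }\ V-c_1\st(1+W)\,,\qquad c_1:=\frac{\gamma(\varphi(0)-\varphi(2))}{1-\gamma^2\alpha}>0\,.
\]
Write $V=c_2W+V'$ with $V'$ independent of $W$. If the limit were normal or constant, then, by Cram\'er's theorem, so would be $c_2W-c_1\st(1+W)$. However, this nonconstant variable has an atom if $c_2\in\{0,c_1\}$, and otherwise its density has a jump at $0$. Hence, by convergence of types, $\liminf_{p\to\infty}\dn(\abs{\hS_1})>0$.
\end{example}

\section{Elements of Stein's method}\label{stein}
We first recall some facts from Gaussian analysis, for which we refer to \cite[Chapter 2]{NP12}. Let $\DD$ be the space of scalar or vector-valued functions of $g$ which are square integrable together with their weak first derivatives, and let $J_k$ be the projection onto the $k$-th Wiener chaos. For scalar $F\in\DD$ one has the Poincar\'e inequality
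\begin{equation}\label{poincare}
\Var(F)\leq\sum_{k\geq1}k\norm{J_kF}_2^2=E\abs{\nabla F}^2\,.
\end{equation}
For a vector field $w\in\DD$ with Jacobian $\nabla w$ and a bounded symmetric matrix $B=B(g)$ we write
\[
\nabla_B^*w:=\langle Bg,w\rangle-\tr(B\,\nabla w)\qquad\text{and}\qquad\nabla^*w:=\nabla_{\Id}^*w\,.
\]
The operator $\nabla^*$ is the adjoint of $\nabla$, and
\begin{equation}\label{secondstein}
E[\nabla^*w]=0\,,\qquad\norm{\nabla^*w}_2^2\leq\norm{w}_2^2+\norm{\nabla w}_2^2\,.
\end{equation}
For $0\leq\varrho<1$ let $g_\varrho:=\varrho g+\sqrt{1-\varrho^2}\,g'$, where $g'$ is an independent copy of $g$, and define
\[
\OU_\varrho F:=E[F(g_\varrho)\,|\,g]\qquad\text{and}\qquad\av F:=\int_0^1\OU_\varrho F\,d\varrho\,.
\]
On the $k$-th chaos, the operators $\nabla^*\nabla$, $\OU_\varrho$ and $\av$ act as multiplication by $k$, $\varrho^k$ and $1/(k+1)$, respectively. Therefore, for square integrable $u$ and scalar $F\in\DD$,
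\begin{equation}\label{resolvent}
\av u\in\DD\,,\quad\norm{\av u}_2\leq\norm{u}_2\,,\quad\norm{\nabla\av u}_2\leq\norm{u}_2\quad\text{and}\quad\nabla^*\av\nabla F=F-E[F]\,.
\end{equation}
Moreover, $\nabla\OU_\varrho u=\varrho\,\OU_\varrho\nabla u$ for $u\in\DD$.

The first lemma reduces our problem to the concentration of a \textit{discrete Stein kernel}. Identities like \eqref{kernel} underlie the $w$-functions of \cite{CPU94} and the discrete zero bias transformation of \cite{GX06}. The proof follows the translated Poisson approach as in \cite{Rol07}.

\begin{lemma}\label{steinlemma}
Let $D$ be a bounded integer-valued random variable with variance $\tau^2>0$, and let $T$ be an integrable random variable such that, for all $f:\Z\to\R$,
\begin{equation}\label{kernel}
E\bigl[(D-E[D])f(D)\bigr]=E\bigl[T\,(f(D)-f(D-1))\bigr]\,.
\end{equation}
Then $E[T]=\tau^2$ and $\tau^2\,\dn(D)\leq E\abs{T-\tau^2}+C\tau$.
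\end{lemma}

\begin{proof}
Taking $f(k)=k$ gives $E[T]=\tau^2$. We may assume that $\tau\geq1$. Let $k_0:=\lceil E[D]+\tau^2\rceil$, $W:=k_0-D$ and $\nu:=E[W]\in[\tau^2,\tau^2+1)$. For $B\subseteq\{0,1,\dots\}$ let $\phi$ be the solution of
\[
\nu\phi(k+1)-k\phi(k)=1_B(k)-\Po_\nu(B)\,,\qquad k\geq0\,,
\]
with $\phi(k)=0$ for $k\leq0$, where $\Po_\nu$ is the Poisson distribution with mean $\nu$. We have $\abs{\phi(k+1)-\phi(k)}\leq1/\nu$ for all $k$. This is \cite[Lemma 1.1.1]{BHJ92} for $k\geq1$ and is obvious for $k\leq0$. Applying \eqref{kernel} to $f(k)=\phi(k_0-k)$, we find
\[
E\bigl[(1_B(W)-\Po_\nu(B))1_{\{W\geq0\}}\bigr]=E\bigl[(\nu-T)(\phi(W+1)-\phi(W))\bigr]\,.
\]
Since $P(W<0)\leq\tau^{-2}$ by Chebyshev's inequality, the total variation distance between the law of $W$ and $\Po_\nu$ is at most $(E\abs{T-\tau^2}+2)/\tau^2$. The distance between $\Po_\nu$ and the discretized normal distribution with mean and variance parameter $\nu$ is at most $C/\sqrt\nu$ (see \cite[Chapter 7]{CGS}). Replacing the variance parameter by $\tau^2$ costs at most $C/\tau^2$. As $\dn(D)=\dn(W)$, the lemma follows.
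\end{proof}

We return to an arbitrary polyhedron $K$ and mean $\mu$. The following summation by parts formula will produce the kernel $T$.

\begin{lemma}\label{parts}
Let $H=H_\sigma$ and $D=D_\sigma$. For every vector field $w\in\DD$ and every $f:\Z\to\R$,
\[
E\bigl[f(D)\,\nabla^*w\bigr]=E\bigl[(f(D)-f(D-1))\,\nabla_H^*w\bigr]\,.
\]
\end{lemma}

\begin{proof}
Both sides are continuous on $\DD$, so we may assume that $w$ is smooth and compactly supported. Piola's identity \cite[Section 8.1.4]{Eva10} states that, for a smooth map $\Phi:\R^n\to\R^n$, the rows of the cofactor matrix of $\nabla\Phi$ are divergence free. By mollification and dominated convergence, this remains true for Lipschitz maps in the sense of distributions. For $z>0$ we apply it to
\[
\Phi(g):=g+(z-1)\sigma^{-1}\eta_\sigma(g)\,.
\]
The Jacobian $(\Id-H)+zH$ has determinant $z^D$ and cofactor matrix $z^D(\Id-H)+z^{D-1}H$. If $\varphi_n$ denotes the density of $g$, then $\nabla(\varphi_nw)=\varphi_n(\nabla w-wg^T)$. Testing against $\varphi_nw$ thus gives
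\[
E\bigl[z^D\,\nabla^*_{\Id-H}w+z^{D-1}\,\nabla^*_Hw\bigr]=0\qquad\text{for all }z>0\,.
\]
Comparing coefficients, we may replace the powers $z^k$ by arbitrary numbers $f(k)$. Since $\nabla^*_{\Id-H}=\nabla^*-\nabla^*_H$, this is the claim.
\end{proof}

The kernel will involve the overlap of two projections, which is discontinuous in both arguments. Conditionally on either argument, however, it is a divergence, and its variance can be bounded as in \cite{BZ21}.

\begin{lemma}\label{overlap}
For $s,t>0$ and $0\leq\varrho<1$,
\[
\Var\Bigl(\tr\bigl(H_s(g)H_t(g_\varrho)\bigr)\Bigr)\leq\frac{12\,E[D_s+D_t]}{1-\varrho}\,.
\]
\end{lemma}

\begin{proof}
Let $F$ be the centered version of the trace, and let $F_1:=E[F\,|\,g]$, $F_2:=E[F\,|\,g_\varrho]$ and $x:=\norm{F_1}_2^2+\norm{F_2}_2^2$. Since $\OU_\varrho$ has norm $\varrho$ on centered functions, we have $E[F_1F_2]\leq\varrho\norm{F_1}_2\norm{F_2}_2$, and so
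\[
x=E[F(F_1+F_2)]\leq\norm{F}_2\sqrt{(1+\varrho)x}\,.
\]
Hence $x\leq(1+\varrho)\norm{F}_2^2$, that is,
\begin{equation}\label{twoblock}
(1-\varrho)\Var(F)\leq E[\Var(F\,|\,g)]+E[\Var(F\,|\,g_\varrho)]\,.
\end{equation}
(This is the known link between maximal correlation and the two-component Gibbs sampler, cf.\ \cite{LWK94}.) Now fix $g$ and $B:=H_s(g)$, and work with the Gaussian vector $g'$. Let $u$ be the centered version of the vector field
\[
g'\mapsto\frac{B\,\eta_t(g_\varrho)}{t\sqrt{1-\varrho^2}}\,.
\]
Then $\nabla u=BH_t(g_\varrho)$, and the trace in question equals $\tr\nabla u=\langle g',u\rangle-\nabla^*u$. We have $\hs{\nabla u}^2\leq\tr B$, so that $\norm{u}_2^2\leq\tr B$ and $\norm{\nabla^*u}_2^2\leq2\tr B$ by \eqref{poincare} and \eqref{secondstein}. The gradient of $\langle g',u\rangle$ is $u+H_t(g_\varrho)Bg'$, whose $L^2$ norm is at most $\norm{u}_2+\norm{Bg'}_2\leq2\sqrt{\tr B}$. Thus, by \eqref{poincare},
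\[
\Var(F\,|\,g)\leq(2+\sqrt2)^2\tr B\leq12D_s\,.
\]
As the pair $(g,g_\varrho)$ is exchangeable, the second term in \eqref{twoblock} is at most $12E[D_t]$.
\end{proof}

\section{Proof of Theorems \ref{abstractthm}, \ref{varthm} and \ref{main}}\label{proof}
We fix $\sigma$, drop it from the notation $H_\sigma,D_\sigma,\tau_\sigma,v_\sigma$, and put
\[
h:=\sigma^{-1}(\eta_\sigma-E[\eta_\sigma])\,,\quad r:=Hg\,,\quad Y:=\langle g,h\rangle\quad\text{and}\quad R_0^2:=E\abs{r}^2+E[D]\,.
\]
Then
\begin{equation}\label{basic}
\nabla h=H\,,\qquad\nabla Y=h+r\qquad\text{and}\qquad\nabla^*h=Y-D\,.
\end{equation}
Since $\hs{H}^2=D$, it follows from \eqref{poincare} and \eqref{secondstein} that $E[Y]=E[D]$ and
\begin{equation}\label{taubound}
\norm{h}_2^2\leq E[D]\,,\qquad\tau\leq\norm{h+r}_2+\norm{\nabla^*h}_2\leq4R_0\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{abstractthm}]
We may assume that $\tau>0$. By \eqref{taubound} and $R_0\leq R$, we may also assume that $\omega\leq R$. Let
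\[
w:=\av(h+r)-h\,.
\]
By \eqref{resolvent} and \eqref{basic} we have $w\in\DD$ and $\nabla^*w=D-E[D]$. Hence, by Lemma \ref{parts}, the identity \eqref{kernel} holds with
\[
T:=\nabla_H^*w=\langle r,w\rangle-\tr(H\,\nabla w)\,.
\]
In order to show that $T$ is concentrated, we replace the discontinuous field $r$ by
\[
q:=\frac{\eta_b-\eta_a}{b-a}\,.
\]
With $\Lambda:=b/(b-a)\geq1$ we have $\nabla q=\Lambda H_b-(\Lambda-1)H_a$. Thus $q$ is $\Lambda$-Lipschitz, and $\norm{q}_2\leq\norm{r}_2+\omega\leq2R$. Define
\[
\tilde w:=\av(h+q)-h\qquad\text{and}\qquad\tilde T:=\langle q,\tilde w\rangle-\tr(H\,\nabla\tilde w)\,.
\]
The field $\tilde w$ is $2\Lambda$-Lipschitz, $\norm{w}_2\leq3R$ and $\norm{\tilde w}_2\leq4R$. As $w-\tilde w=\av(r-q)$ and
\[
T-\tilde T=\langle r-q,w\rangle+\langle q,w-\tilde w\rangle-\tr\bigl(H\,\nabla(w-\tilde w)\bigr)\,,
\]
the Cauchy--Schwarz inequality and \eqref{resolvent} yield
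\begin{equation}\label{t1}
E\abs{T-\tilde T}\leq3R\omega+2R\omega+R\omega=6R\omega\,.
\end{equation}
Next, by \eqref{poincare} and the product rule,
\begin{equation}\label{t2}
\sqrt{\Var\langle q,\tilde w\rangle}\leq\Lambda\norm{\tilde w}_2+2\Lambda\norm{q}_2\leq8\Lambda R\,.
\end{equation}
Finally, writing $F_{t,\varrho}:=\tr(H(g)H_t(g_\varrho))$, we have
\[
\tr(H\,\nabla\tilde w)=-D+\int_0^1\varrho\,E\bigl[F_{\sigma,\varrho}+\Lambda F_{b,\varrho}-(\Lambda-1)F_{a,\varrho}\,\big|\,g\bigr]\,d\varrho\,.
\]
By Lemma \ref{overlap}, each of the three variables $F_{t,\varrho}$ has standard deviation at most $5R/\sqrt{1-\varrho}$. Conditioning does not increase the variance, and so Minkowski's inequality and \eqref{taubound} give
\begin{equation}\label{t3}
\sqrt{\Var\tr(H\,\nabla\tilde w)}\leq\tau+10\Lambda R\int_0^1\frac{d\varrho}{\sqrt{1-\varrho}}\leq24\Lambda R\,.
\end{equation}
From \eqref{t1}, \eqref{t2} and \eqref{t3} we conclude that $E\abs{T-E[T]}\leq12R\omega+32\Lambda R$. Since $\tau\leq4\Lambda R$, the theorem follows from Lemma \ref{steinlemma}.
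\end{proof}

For the rest of this section, Assumption \ref{ass} is in force. Note that $m\leq M\leq p$. Let
\[
\Gamma:=\max_{\abs{U}\leq2m}\abs{Q_Ug}^2\,.
\]
It suffices to take the maximum over the sets of size $\min(2m,p)$, of which there are at most $(ep/m)^{2m}$. Each of them satisfies $E[\exp(\abs{Q_Ug}^2/4)]\leq2^m$, so that Jensen's inequality gives
\begin{equation}\label{gamma}
E[\Gamma]\leq CM\,.
\end{equation}
Exceptional events $\mathcal E$ are handled by the estimate
\begin{equation}\label{bad}
E\bigl[\abs{g}^21_{\mathcal E}\bigr]\leq n\sqrt{3P(\mathcal E)}\,.
\end{equation}
Combining (iii) with \eqref{gamma} and \eqref{bad}, we obtain
\begin{equation}\label{rbound}
E\abs{H_tg}^2+E[D_t]\leq CM\qquad\text{for all }t\in I\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{varthm}]
The upper bound follows from \eqref{taubound} and \eqref{rbound}. For the lower bound we may assume that $v>0$. We will compare two estimates of the noise sensitivity of $H$.

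We have $h=\nabla F$ for the function $F(g)=\dist(\mu+\sigma g,K)^2/(2\sigma^2)-\langle E[\eta_\sigma],g\rangle/\sigma$. Thus $H=\nabla^2F$ and, by \eqref{basic}, $Y-D=\nabla^*\nabla F$. For $k\geq2$ this implies that
\[
\norm{J_{k-2}H}_2^2=k(k-1)\norm{J_kF}_2^2\leq\norm{J_k(Y-D)}_2^2\leq2\norm{J_kD}_2^2+2\norm{J_kY}_2^2\,.
\]
Using $1-\varrho^{k-2}\leq\min(1,k(1-\varrho))$, \eqref{poincare} and $\norm{\nabla Y}_2^2\leq2R_0^2$, we get
\begin{equation}\label{ns1}
E\hs{H(g)-H(g_\varrho)}^2=2\sum_{k\geq2}(1-\varrho^{k-2})\norm{J_{k-2}H}_2^2\leq4\tau^2+8(1-\varrho)R_0^2\,.
\end{equation}
On the other hand, let $\abs{S},\abs{S'}\leq m$. By (ii), $Q_S-X_SX_S^T$ is positive semidefinite, and $\abs{(\Id-Q_{S'})x_j}^2\geq\kappa^{-1}$ for $j\notin S'$. Hence $\tr((\Id-Q_{S'})Q_S)\geq\kappa^{-1}\abs{S\setminus S'}$. Adding the same inequality with $S$ and $S'$ interchanged gives
\begin{equation}\label{ns2}
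\abs{S\triangle S'}\leq\kappa\hs{Q_S-Q_{S'}}^2\,.
\end{equation}
We now use the subadditivity of rotation sensitivity, as in \cite{KO12}. Write $S(g)$ for $\hS_\sigma$, let $l\geq1$ be an integer and $\varrho:=\cos(\pi/(2l))$, so that $8(1-\varrho)\leq10/l^2$. The vectors
\[
\cos\Bigl(\frac{i\pi}{2l}\Bigr)g+\sin\Bigl(\frac{i\pi}{2l}\Bigr)g'\,,\qquad i=0,\dots,l\,,
\]
lead from $g$ to $g'$, and any two consecutive ones are distributed as $(g,g_\varrho)$. Since $E\abs{S(g)\triangle S(g')}=2v$, the triangle inequality, (iii), \eqref{ns2} and \eqref{ns1} show that
\[
\frac{2v}{l}\leq E\abs{S(g)\triangle S(g_\varrho)}\leq4\kappa\tau^2+\frac{10\kappa R_0^2}{l^2}+1\,.
\]
Choose $l:=\lceil10\kappa R_0^2/v\rceil$. Then $v/l\leq4\kappa\tau^2+1$, and $l\leq11\kappa R_0^2/v$ because $v\leq E[D]\leq R_0^2$. Therefore $\tau^2\geq v^2/(44\kappa^2R_0^2)-1$, and it remains to apply \eqref{rbound}.
\end{proof}

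For Theorem \ref{main} we have to control the quantity $\omega$. For an interval $J=[a,b]\subseteq I$ and a function $f$ on $I$ we write $d_Jf:=(f(b)-f(a))/(b-a)$. Regarding $\eta$ as the function $t\mapsto\eta_t$, we define
\[
\cV(J):=\frac1{\abs{J}}\int_J\bigl\lvert Q_{\hS_t}g-d_J\eta\bigr\rvert^2\,dt\,.
\]
By \eqref{velocity}, this is the variance of the velocity of the path over $J$. In particular, $\cV(J)\leq\abs{g}^2$. Since $\abs{Q_Sg}^2=\langle Q_Sg,g\rangle$, it can be computed from the endpoints alone:
\begin{equation}\label{endpoint}
\cV(J)=\langle d_J\eta,\,g-d_J\eta\rangle\,.
\end{equation}
As $\cV(J)\geq0$ and $d_J\eta$ lies in the range of $Q_{\hS_a\cup\hS_b}$, we also obtain
\begin{equation}\label{chord}
\abs{d_J\eta}^2\leq\Gamma\qquad\text{if }\abs{\hS_a},\abs{\hS_b}\leq m\,.
\end{equation}
The next lemma is the regularity estimate announced in the introduction. It holds for each fixed $g$ and is proved in Section \ref{aux}.

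\begin{lemma}\label{path}
Let $k\geq0$ and let $\mathcal J_k$ be the partition of $I$ into $2^k$ intervals of equal length. If $\abs{\hS_t}\leq m$ for all endpoints $t$ of these intervals, then
\[
2^{-k}\sum_{J\in\mathcal J_k}\cV(J)\leq4\kappa\,2^{-k/(6\kappa)}\,\Gamma\,.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Choose $k$ with $M^{2/5}\leq2^k<2M^{2/5}$. For $\sigma\in I$ we apply Theorem \ref{abstractthm} with an interval $[a,b]\in\mathcal J_k$ that contains $\sigma$, and we denote the resulting value of $\omega$ by $\omega_\sigma$. We have $R^2\leq CM$ by \eqref{rbound}, and $b/(b-a)\leq4M^{2/5}/\Delta$. Hence
\begin{equation}\label{applied}
\tau_\sigma^2\,\dn(D_\sigma)\leq C\bigl(\Delta^{-1}M^{9/10}+\sqrt M\,\omega_\sigma\bigr)\,.
\end{equation}
The hypothesis of Lemma \ref{path} fails with probability at most $(2^k+1)(n+p)^{-3}\leq3n^{-2}$. By Fubini's theorem, Lemma \ref{path}, \eqref{gamma} and \eqref{bad},
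\[
\frac1{\abs{I}}\int_I\omega_\sigma^2\,d\sigma=E\Bigl[2^{-k}\sum_{J\in\mathcal J_k}\cV(J)\Bigr]\leq C\kappa M^{1-\frac1{15\kappa}}+3\,.
\]
Integrating \eqref{applied} and using the Cauchy--Schwarz inequality proves (a).

(b) Let $0<\delta\leq\Delta$, and let $J=[a,b]\subseteq I$ be an interval of length $\delta\sigma_0$ containing $\sigma$. By \eqref{velocity} and Jensen's inequality,
\begin{equation}\label{omegasup}
\omega^2\leq\sup_{t\in J}E\bigl\lvert(Q_{\hS_t}-Q_{\hS_\sigma})g\bigr\rvert^2\,.
\end{equation}
Fix $t\in J$ and put $\ell:=\log(n+p)$. Let $\cG$ be the event that $\abs{\hS_t},\abs{\hS_\sigma}\leq m$ and $\max_j\langle x_j,g\rangle^2\leq8\ell$. Then $P(\cG^c)\leq4(n+p)^{-3}$. On $\cG$ let $U:=\hS_t\cup\hS_\sigma$ and $\zeta:=G_U^{-1}X_U^Tg$, so that $Q_Ug=X_U\zeta$ and $\max_j\zeta_j^2\leq8A^2\ell$. For $S\subseteq U$ we have
\[
\abs{(Q_U-Q_S)g}^2=\abs{(\Id-Q_S)X_{U\setminus S}\,\zeta_{U\setminus S}}^2\leq8A^2\ell\,\abs{U\setminus S}\,.
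\]
Applying this to $S=\hS_t$ and $S=\hS_\sigma$, we find that
\begin{equation}\label{flip1}
\bigl\lvert(Q_{\hS_t}-Q_{\hS_\sigma})g\bigr\rvert^2\leq16A^2\ell\,\abs{\hS_t\triangle\hS_\sigma}\qquad\text{on }\cG\,.
\end{equation}
Let $\eps>0$. If $j\in\hS_t\triangle\hS_\sigma$, then either the $j$-th coordinate of one of the two solutions has absolute value in $(0,\eps\sigma_0]$, or the two solutions differ by more than $\eps\sigma_0$ in this coordinate. The function $\psi$ is increasing and concave on $[0,1]$, and $\sum_j\pi_j\leq2m$ at every noise level in $I$. Hence, by Lemma \ref{coord} (a), the expected number of indices of the first kind is at most $C\eps p\,\psi(m/p)\leq C\eps M$. By (ii) and \eqref{chord}, the squared distance between the two solutions is at most $\kappa\Gamma\delta^2\sigma_0^2$ on $\cG$, so that there are at most $\kappa\Gamma\delta^2/\eps^2$ indices of the second kind. With $\eps=\delta^{2/3}$ and \eqref{gamma} we obtain
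\begin{equation}\label{flip2}
E\bigl[\abs{\hS_t\triangle\hS_\sigma}\,1_{\cG}\bigr]\leq C\kappa M\delta^{2/3}\,.
\end{equation}
Put $L:=\kappa A^2\ell M\geq\log2$. From \eqref{omegasup}, \eqref{flip1}, \eqref{flip2} and \eqref{bad} it follows that $\omega^2\leq CL\delta^{2/3}+C$. Since $b/(b-a)\leq2/\delta$, Theorem \ref{abstractthm} gives
\[
\tau_\sigma^2\,\dn(D_\sigma)\leq C\sqrt M\bigl(\delta^{-1}+L^{1/2}\delta^{1/3}\bigr)\,.
\]
The choice $\delta=\Delta(2L)^{-3/8}$ yields (b).
\end{proof}

\section{Proofs of auxiliary results}\label{aux}
It remains to establish Lemmas \ref{path} and \ref{coord}. The velocity of the path changes only when a coordinate crosses one of the two selection thresholds, and repeated crossings force that coordinate to reverse its direction. We turn this observation into an iteration which is similar in spirit to Widman's hole-filling argument \cite{Wid71}.

\begin{proof}[Proof of Lemma \ref{path}]
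Write $y(t):=X\beta+tg$ and $\hb(t):=\hb(y(t))$, and define
\[
\theta(t):=\hb(t)+X^T\bigl(y(t)-X\hb(t)\bigr)\,.
\]
By \eqref{kkt}, for $\iota\in\{-1,1\}$ we have $\iota\hb_j(t)>0$ if and only if $\iota\theta_j(t)>\lambda$. We say that the pair $(j,\iota)$ \textit{crosses} an interval $J$ if this inequality holds at exactly one of the two endpoints of $J$, and we put
\[
\cC(J):=\sum_{(j,\iota)\text{ crosses }J}(d_J\theta_j)^2\,.
\]
By \eqref{endpoint},
\[
\cV(J)=\sum_{j=1}^pd_J\hb_j\cdot d_J(\theta_j-\hb_j)\,.
\]
If $\hb_j$ vanishes at both endpoints of $J$, then the first factor is zero. If it has the same nonzero sign at both endpoints, then the second factor is zero. Every other summand is at most $(d_J\theta_j)^2/4$. Therefore
\begin{equation}\label{vc}
\cV(J)\leq\tfrac14\,\cC(J)\,.
\end{equation}

Now let $J\in\mathcal J_i$ with $i<k$, let $J'$ and $J''$ be its halves, and write $ef:=(d_{J'}f-d_{J''}f)/2$, so that $d_{J'}f=d_Jf+ef$ and $d_{J''}f=d_Jf-ef$. The variance decomposition formula gives
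\begin{equation}\label{vardec}
\tfrac12\bigl(\cV(J')+\cV(J'')\bigr)=\cV(J)-\abs{e\eta}^2\,.
\end{equation}
Let $U$ be the union of the supports of $\hb$ at the endpoints and the midpoint of $J$. Then $\abs{U}\leq3m$, and only pairs $(j,\iota)$ with $j\in U$ can cross $J'$ or $J''$. Since $y$ is affine, we have $(e\theta)_U=(\Id-G_U)(e\hb)_U$. Hence, by (ii),
\begin{equation}\label{etheta}
\sum_{j\in U}(e\theta_j)^2\leq\abs{e\hb}^2\leq\kappa\abs{e\eta}^2\,.
\end{equation}
Consider the contribution of a pair $(j,\iota)$ to $\frac12(\cC(J')+\cC(J''))$. If it crosses exactly one of the halves, then it also crosses $J$, and it contributes at most
\[
\tfrac12\bigl(\abs{d_J\theta_j}+\abs{e\theta_j}\bigr)^2\leq\tfrac34(d_J\theta_j)^2+\tfrac32(e\theta_j)^2\,.
\]
If it crosses both halves, then $d_{J'}\theta_j$ and $d_{J''}\theta_j$ have opposite signs. In this case $\abs{d_J\theta_j}\leq\abs{e\theta_j}$, and the contribution equals $(d_J\theta_j)^2+(e\theta_j)^2\leq2(e\theta_j)^2$. Summing over $j\in U$ and both values of $\iota$, and using \eqref{etheta}, we obtain
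\begin{equation}\label{crec}
\tfrac12\bigl(\cC(J')+\cC(J'')\bigr)\leq\tfrac34\,\cC(J)+4\kappa\abs{e\eta}^2\,.
\end{equation}
Let $\Psi:=\cC+4\kappa\cV$. By \eqref{vc} we have $\Psi\leq2\kappa\,\cC$, and so \eqref{vardec} and \eqref{crec} imply that
\[
\tfrac12\bigl(\Psi(J')+\Psi(J'')\bigr)\leq\Psi(J)-\tfrac14\,\cC(J)\leq\Bigl(1-\frac1{8\kappa}\Bigr)\Psi(J)\leq2^{-1/(6\kappa)}\Psi(J)\,.
\]
Iterating this inequality gives
\[
2^{-k}\sum_{J\in\mathcal J_k}\cV(J)\leq\frac{2^{-k/(6\kappa)}}{4\kappa}\Psi(I)\leq\tfrac12\,2^{-k/(6\kappa)}\,\cC(I)\,.
\]
To bound $\cC(I)$, let $U$ now be the union of the supports at the two endpoints of $I$. Then
\[
(d_I\theta)_U=(\Id-G_U)(d_I\hb)_U+X_U^Tg\,.
\]
By (ii) and \eqref{chord}, $\abs{d_I\hb}^2\leq\kappa\Gamma$ and $\abs{X_U^Tg}^2\leq\abs{Q_Ug}^2\leq\Gamma$. Thus $\cC(I)\leq2\abs{(d_I\theta)_U}^2\leq8\kappa\Gamma$, which completes the proof.
\end{proof}

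\begin{proof}[Proof of Lemma \ref{coord}]
If $\hb_j(y)>0$, then \eqref{kkt} shows that $\hb(y+tx_j)$ is obtained from $\hb(y)$ by adding $t$ to the $j$-th coordinate, for all $t\geq-\hb_j(y)$. The symmetric statement holds if $\hb_j(y)<0$. Hence, for every $y$ there are $-\infty\leq t_-\leq t_+\leq\infty$ such that
\begin{equation}\label{line}
\hb_j(y+tx_j)=(t-t_+)_+-(t_--t)_+\,,\qquad t\in\R\,.
\end{equation}
The function $t\mapsto\langle x_j,\,y+tx_j-X\hb(y+tx_j)\rangle$ takes values in $[-\lambda,\lambda]$ and equals $\pm\lambda$ at $t_\pm$, if these are finite. By \eqref{velocity}, its derivative on $(t_-,t_+)$ has the form $\abs{(\Id-Q_S)x_j}^2$ with $j\notin S$. This is at most $1$, whence $t_+-t_-\geq2\lambda$. Under the hypothesis of (c) it is at least $\kappa^{-1}$, whence $t_+-t_-\leq2\kappa\lambda$.

Write $g=g^\perp+Zx_j/\abs{x_j}$, where $g^\perp$ is orthogonal to $x_j$ and independent of $Z$. We apply \eqref{line} to $y=X\beta+\sigma g^\perp$ and put $z_\pm:=\abs{x_j}t_\pm/\sigma$. These are functions of $g^\perp$, and
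\[
\abs{\hb_j}=\frac{\sigma}{\abs{x_j}}\,\dist\bigl(Z,[z_-,z_+]\bigr)\,.
\]

(a) If $0<\hb_j\leq\eps\sigma$, then $z_+<Z\leq z_++\eps$. Given $g^\perp$, this has probability at most
\[
\eps\,\varphi(\max(z_+,0))\leq C\eps\,\psi\bigl(P(Z>z_+\,|\,g^\perp)\bigr)\,,
\]
where we used that $\varphi(z)\leq(1+z)P(Z>z)$ and $P(Z>z)\leq e^{-z^2/2}$ for $z\geq0$. Since $\psi$ is concave and increasing, Jensen's inequality gives $P(0<\hb_j\leq\eps\sigma)\leq C\eps\psi(\pi_j)$. Negative values are treated in the same way.

(b) With probability at least $1/4$ we have both $\abs{\hb_j}\leq L\sigma$ and $\abs{Z}\leq2$. Hence, with probability at least $1/4$, the interval $[z_-,z_+]$ meets $[-L-2,L+2]$. This event depends only on $g^\perp$, and the length of the interval is at least $2/(L\sqrt\kappa)$. On this event, the conditional probability that $Z\in[z_-,z_+]$ is therefore bounded from below in terms of $\kappa$ and $L$.

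(c) Here $z_+-z_-\leq2\kappa L$, and so $\pi_j=P(Z\notin[z_-,z_+])\geq P(\abs{Z}>\kappa L)$.
\end{proof}

\end{document}
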